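\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\E}{E}
\renewcommand{\epsilon}{\varepsilon}

\title{Sequential Cursed Equilibrium in Infinite Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{CL} proved that every finite game has a sequential cursed equilibrium. We extend their theorem to games with an infinite horizon and a continuum of private signals. A signal space guarantees existence if and only if it is purely atomic or carries atomless payoff-irrelevant noise. With a continuum of observed actions, existence can fail even under public randomization, but cheap talk restores it.
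\end{abstract}

\section{Introduction}

Many of the models in which cursedness matters are infinite. Bidders and traders receive real-valued signals, and bargaining can go on with no deadline.

\citet{CL}, building on \citet{ER}, introduced \textbf{sequential cursed equilibrium (SCE)} to describe players who draw inferences from what they have seen, but not from what they only contemplate. At each information set, such a player knows the conditional frequencies of her opponents' actions, and treats those actions as unrelated to her opponents' information. Cohen and Li prove that every finite game has an SCE (their Theorem 2.4). For infinite games they define the less demanding weak perfect cursed equilibrium (WPCE), give no existence result, and doubt that SCE extends in a simple way (their Appendix C).

A small game shows an obstacle that has no counterpart for Bayesian players. Player 1 names a number in $\{1,2,3\}$. Player 2 hears it, names a number, and wants to match. Player 1 loses one util if the numbers differ by two, and otherwise gets zero. If she mixes with probabilities $(x_1,x_2,x_3)$, she expects player 2 to mix with the same probabilities whatever she does. She therefore values her actions at $-x_3$, $0$ and $-x_1$, and her mixture is part of an SCE exactly when $x_1x_3=0$. Naming 1 is an equilibrium and so is naming 3, but an even mixture of the two is not. Yet player 2's strategy is the same in all three cases.

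Now give player 1 a type in $[0,1]$, and suppose that the equilibria of finer and finer discretizations alternate ever faster between 1 and 3. In the weak limit used by \citet{MW}, every type mixes evenly, which is not an equilibrium. The limit is an equilibrium, however, if player 1 first sees an irrelevant coin toss, and names 1 after heads and 3 after tails. For a cursed player, observing a coin is different from randomizing, because her conjecture is conditioned on what she has observed.

Our main result shows that noise of this kind is enough. We allow any game tree with finite action sets in which each player's $l$th move occurs by a bounded date. The horizon may be infinite. Before every move, the mover may receive a private signal from a compact space, with a positive continuous density that depends on the past. Payoffs are continuous. \emph{If every signal space is purely atomic or includes atomless payoff-irrelevant noise, then an SCE exists} (Theorem~\ref{thm:exist}). Finite games are a special case.

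The condition is exact. \emph{For every signal space that violates it, there is a game that uses this space once, and otherwise meets all our hypotheses, with no WPCE} (Theorem~\ref{thm:nec}). In particular, existence can fail with a finite tree and a type that is uniform on $[0,1]$.

We then let the players choose from compact action sets, with all actions observed. A two-player, two-stage game with polynomial payoffs can have no WPCE. Public randomization, which restores subgame-perfect equilibrium in such games \citep{HRR}, does not help. Cheap talk always does (Theorem~\ref{thm:talk}). Table~\ref{tab:summary} collects the results.

\begin{table}[h]
\caption{Is existence guaranteed? The horizon may be infinite in every row.}\label{tab:summary}
\centering
\begin{tabular}{l|ll}
 & As written & After an addition\\ \hline
Finite actions, atomic signals & Yes & \\
Finite actions, continuum of signals & No & Yes, with private noise\\
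Continuum of observed actions & No & Yes, with cheap talk
\end{tabular}
\end{table}

We know of no earlier existence theorem for SCE beyond finite games. \citet{FLP} study a different dynamic version of cursed equilibrium, and \citet{CL2} study cursed rationalizability in finite static games. For Bayesian players, \citet{FL} treat infinite horizons, and \citet{MR} and \citet{GMP} extend sequential equilibrium \citep{KW} to infinite sets of signals and actions. The last of these papers obtains existence under weaker assumptions on densities than ours, by working with strategy measures in which payoffs are linear. The example above shows why that method does not carry over. The feedback from a player's strategy to her own beliefs is familiar from the personal equilibria of \citet{Sp}.

Several of our tools have antecedents. Payoff-irrelevant private information yields \emph{pure} equilibria of static Bayesian games \citep{HeX}, and \citet{HeY} give a necessary and sufficient condition of that kind. Here such information is needed even for mixed equilibria. Our rearrangement lemma is a variant of the compactness and Skorokhod representation theorems for adapted processes \citep{Hoover,BBP,BPS}. We need a version on a prescribed signal space, with uniform control over how far signals move, so we prove it directly. The use of cheap talk to restore existence goes back to \citet{Man} for signaling games.

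Section~\ref{sec:main} gives the definitions and the characterization. Section~\ref{sec:actions} treats infinite action sets, and Section~\ref{sec:disc} states what remains open. The longer proofs are in Appendix~\ref{app}.

\section{Definitions and main results}\label{sec:main}

\subsection{Games with continuous signals}

A \textbf{skeleton} is an extensive form of perfect recall, in which each node has finitely many predecessors and finitely many immediate successors. There are finitely or countably many players, and nature may move anywhere. We write $g$ for a node, $\mathcal J$ for the collection of the players' information sets, and $A(J)$ for the actions at $J\in\mathcal J$.

Two nodes of a player lie in the same \textbf{coarse set} if she has faced the same sequence of action sets at both, including the current one, and has taken the same actions. These are the cells of the coarsest partition compatible with perfect recall \citep[Theorem 2.1]{CL}. Each information set lies within a coarse set.

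A \textbf{signal space} is a set $S=\Theta\times[0,1]$ with a Borel probability measure $\lambda=\nu\otimes\kappa$, where $\Theta$ is compact metric. A signal $(\theta,\xi)$ consists of a \textbf{trait} $\theta$ and \textbf{noise} $\xi$. Taking $\kappa$ to be a point mass gives a signal without noise. The space is \textbf{rich} if $\nu$ is purely atomic or $\kappa$ is atomless.

We attach a signal space $(S_J,\lambda_J)$, with traits $(\Theta_J,\nu_J)$, to each $J\in\mathcal J$. Just before each node of $J$ we insert a node at which nature draws a signal from $S_J$. Only the mover at $J$ sees it. A \textbf{history} $h=(g,s)$ consists of a node and the signals drawn before it. An information set of the resulting game is a pair $I=(J,y)$, where $y$ lists the mover's signals at $J$ and at her earlier moves. Signals do not affect which coarse set a history belongs to.

\begin{definition}
The game is \textbf{regular} if:
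\begin{enumerate}
\item Every coarse set of the skeleton is finite.
\item At each of nature's nodes, the probability of each move, or the density of the new signal with respect to $\lambda_J$, is a strictly positive continuous function of the traits drawn so far, including the new one.
\item Each payoff $u_n$ is a function of the moves and traits along the play, and is continuous in the product topology.
\end{enumerate}
\end{definition}

Clause 1 says that each player's $l$th move, if it occurs, occurs at bounded depth. Clause 2 permits perfect observation of actions, since the skeleton records such observations. Clause 3 covers discounted sums of bounded continuous flow payoffs. Initial types and hidden states can be written as signals received at moves with only one action. Every finite game is regular, with one-point signal spaces.

Noise affects neither payoffs nor nature's moves. A \textbf{strategy} assigns a distribution $\sigma_n(J,y)\in\Delta(A(J))$ to each information set of player $n$, and is Borel in $y$.

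``Almost every information set'' means every $J$ and $\lambda$-almost every $y$, where $\lambda$ denotes the relevant product of the measures $\lambda_J$. The excluded signals have probability zero under \emph{every} strategy profile, so this convention does not exempt information sets that are reached by deviations.

\subsection{Definition and existence of equilibrium}

Fix a profile $\sigma$ and an information set $I=(J,y)$ of player $n$. Suppose that $h=(g,s)$ weakly precedes $I$. For a later history $h'$, let $w(h,h')$ be the product of nature's probabilities and densities, and of the other players' action probabilities, between $h$ and $h'$. The \textbf{likelihood} of $I$ from $h$ is
\begin{equation}\label{eq:lik}
\Lambda(h)=\sum_{g'\in J,\ g'\succeq g}\int w\big(h,(g',s')\big)\,d\lambda .
\end{equation}
Here player $n$'s signals are read from $y$, and we integrate over the signals that others receive between $g$ and $g'$. We set $\Lambda=0$ at histories that cannot lead to $I$.

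If $\Lambda$ is positive at the root, then normalizing the weights in \eqref{eq:lik} gives the Bayesian posterior on $I$. Continuing from it according to $\sigma$ gives a distribution over plays, $\mu[\sigma](\cdot\mid I)$. We say that $I$ is \textbf{reached} if, in addition, $\sigma_n$ gives positive probability to the actions of $n$ that lead to $I$.

A \textbf{conjecture} at $I$ has two parts. The first is a distribution $\beta(\cdot\mid F)$ over actions for each coarse set $F$ of another player that shares a play with $J$. The second is a Borel strategy for nature at the histories that precede $I$. That strategy gives player $n$ the signals $y$ and makes only moves that can lead to $I$. After $I$, nature is expected to follow its true law.\footnote{Conditioning on $I$ forces these properties under any fully mixed profile. None of our nonexistence arguments uses them, or any other restriction on conjectures about nature.}

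For a node $g$ weakly preceding $J$, multiply nature's conjectured moves along the path to $g$, leaving out the players' moves. This gives a measure $M_g$, of mass $|M_g|\le1$, on the signals that other players receive before $g$. Let $\beta(g)$ be the product of the conjectured probabilities of the other players' actions on that path. A conjecture must give $I$ positive probability:
\begin{equation}\label{eq:reach}
\sum_{g\in J}\beta(g)\,|M_g|>0 .
\end{equation}
The player's belief on $I$ is proportional to $(\beta(g)M_g)_{g\in J}$.

A conjecture is \textbf{cursed-plausible} with $\sigma$ if:
\begin{enumerate}
\item[(P1)] $\beta(a\mid F)=\mu[\sigma](a\text{ is played at }F\mid I)\,/\,\mu[\sigma](F\text{ is reached}\mid I)$ whenever the denominator is positive.
\item[(P2)] At $\mu[\sigma](\cdot\mid I)$-almost every history $h$ of nature preceding $I$, other than draws of $n$'s signals, the conjectured law of the next history $h'$ has density $\Lambda(h')/\Lambda(h)$ with respect to the true law.
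\end{enumerate}
These are Cohen and Li's conditional frequencies. If $\sigma$ is fully mixed, then no denominator vanishes, and the two formulas define the \textbf{induced conjecture} at every information set.

Given a conjecture, let $Q(a)$ be the highest expected payoff from a continuation plan that begins with action $a$. Lemma~\ref{lem:value} shows that this maximum is attained. The \textbf{loss} from $\alpha\in\Delta(A(J))$ is $\max_aQ(a)-\sum_a\alpha(a)Q(a)$. The loss is zero exactly when $\alpha$ is the first step of an optimal plan, which then serves as Cohen and Li's self-conjecture.

An \textbf{assessment} is a profile $\sigma$ with a conjecture at each information set. It is \textbf{locally rational} if $\sigma$ has zero loss at almost every information set. It is \textbf{cursed-consistent} if there are fully mixed profiles $\sigma^k$ such that, at almost every $I$, we have $\sigma^k(I)\to\sigma(I)$ and the induced conjectures converge to the given one. Convergence of conjectures means that each $\beta(\cdot\mid F)$ converges and each $M_g$ converges weakly.

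An \textbf{SCE} is a locally rational, cursed-consistent assessment. A \textbf{WPCE} is a locally rational assessment that is cursed-plausible at almost every reached information set. In a finite game our definition yields the same SCE profiles as Cohen and Li's.\footnote{They ask that nature's conjectured probabilities converge one by one. This implies convergence of the products $M_g$. Conversely, we can pass to a subsequence along which the individual probabilities converge, without changing any belief or payoff.}

\begin{proposition}\label{prop:plaus}
In a regular game, every SCE is a WPCE.
\end{proposition}

Here is the main result.

\begin{theorem}\label{thm:exist}
Every regular game with rich signal spaces has an SCE. Moreover, the profiles $\sigma^k$ can be chosen so that, for each $J$, the loss from $\sigma^k(J,y)$ under the conjecture induced by $\sigma^k$ tends to zero uniformly in $y$.
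\end{theorem}

The second sentence matters because an off-path conjecture may be determined by a vanishing set of types. Those types, too, are nearly optimizing.

The idea of the proof is as follows. Discretizing the traits yields approximate equilibria, which may oscillate. We cannot average out the oscillation. Instead, each player uses her noise to select a nearby trait, and behaves as though she had received it. The selection leaves the distribution of traits unchanged. It therefore changes each likelihood by a factor close to one, however small that likelihood is, and so it nearly preserves even the off-path conjectures. We choose the selections so that strategies and conjectures converge almost everywhere.

\subsection{Necessity of the conditions}

Richness cannot be weakened.

\begin{theorem}\label{thm:nec}
Let $S$ be a signal space that is not rich. There is a regular four-player game, with a finite skeleton and independent signals, in which one signal space is $S$, the others are rich, and no WPCE exists. In particular, this game has no SCE.
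\end{theorem}

Because the conclusion concerns WPCE, it does not depend on how one defines trembles. Approximate equilibria exist without richness.

\begin{proposition}\label{prop:approx}
For every regular game with finitely many players and every $\epsilon>0$, some fully mixed profile has loss at most $\epsilon$ at every information set, under its induced conjectures.
\end{proposition}

One might hope to replace finite coarse sets with finite information sets. This fails even under perfect information.

\begin{example}\label{ex:stop}
At each date $t\ge1$, player 1 may stop. If she does not, nature stops with probability $4^{-t}$. After a stop, player 2 chooses $l$ or $r$ and the game ends. Player 2 gets $4^{-t}$ for choosing $l$ after nature stops or $r$ after player 1 stops. If player 1 stops at $t$, she gets $4^{-t}$ against $l$ and $-2\cdot16^{-t}$ against $r$. All other payoffs are zero, so payoffs are continuous. Player 2's nodes form one infinite coarse set.

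Suppose there is a WPCE, in which player 1 stops at date $t$ with probability $q_t$. At a first date with $q_t=1$, she would expect $r$ for sure and prefer never to stop. So $q_t<1$ for all $t$, and every date is reached. Let $L_t$ and $R_t$ be the probabilities, given that date $t$ is reached, that the stop is made by nature and by player 1 respectively. Then $(1-q_t)4^{-t}\le L_t\le\frac43 4^{-t}$. By (P1), player 1 values stopping at
\[
4^{-t}\,\frac{L_t-2\cdot4^{-t}R_t}{L_t+R_t},
\]
and she values continuing at between $0$ and $4^{-t-1}L_t/(L_t+R_t)$. If $\sum_tq_t=\infty$, then $R_t=1-L_t\to1$, so $q_t=0$ for all large $t$. If $\sum_tq_t<\infty$, then $4^{-t}R_t/L_t\to0$, so $q_t=1$ for all large $t$. Each case is contradictory.
\end{example}

\section{Infinite action sets}\label{sec:actions}

A \textbf{continuous game with observed actions} has a finite set $N$ of players and stages $t=1,2,\ldots$. At stage $t$, after history $h$, the players simultaneously choose actions $a_N$ from compact metric sets $A_{n,t}$. Nature then draws from a compact metric set $A_{0,t}$, with a law $q_t(\cdot\mid h,a_N)$ that is weakly continuous in $(h,a_N)$. Everyone sees the outcome in $A_t=A_{0,t}\times\prod_nA_{n,t}$. Payoffs are continuous on $\prod_tA_t$.

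In these games a coarse set records only a player's own past actions. The conditional frequencies at an opponent's coarse sets therefore multiply to the marginal law of his action sequence. Trembles have no role, since a Borel profile $\sigma$ determines that law after every history.

Accordingly, the conjecture at $h$ is that nature follows $q$, and that the opponents draw their future action sequences independently, each from his marginal law under $\sigma$ after $h$. The profile is an \textbf{SCE} if, at \emph{every} history, each active player's action distribution is the first step of a plan that is optimal under this conjecture. For finite games, this again gives Cohen and Li's SCE profiles.

\begin{example}\label{ex:two}
At stage 1, player 1 chooses $x\in[-1,1]$ and player 2 chooses $(b,e)\in[-1,1]\times[0,1]$. At stage 2, they choose $z$ and $z'$ respectively, both from $\{-1,1\}$. Payoffs are
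\[
u_1=z\big((1-e)x-b\big)-\tfrac12x^2,\qquad u_2=-(b-z)^2+e\,zz'-\tfrac12e^2 .
\]
Suppose there is an SCE or a WPCE. At stage 1, player 2 conjectures that $(x,z)$ has its true law whatever he does. He can base $z'$ on $x$, so his unique optimal choice is
\[
b=\E[z],\qquad e=\E\big|\E[z\mid x]\big| .
\]
Player 1 expects these values. Her optimal plans have $x=(1-e)z$, with $z$ chosen to maximize $-bz$. At stage 2 she sets $z$ to the sign of $(1-e)x-b$ whenever this is nonzero.

If $b\ne0$, then $z=-\operatorname{sign}(b)$ for sure, contrary to $b=\E[z]$. So $b=0$ and $|x|=1-e$. If $e<1$, then $z=\operatorname{sign}(x)$, which gives $e=1$. If $e=1$, then $x=0$, which gives $e=|\E[z]|=0$. Thus no equilibrium exists.

The argument is unchanged if a public random number is drawn before each stage. We condition on the first number. Player 2 believes that player 1 ignores the second, so he does not expect it to help him predict $z$.
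\end{example}

In the \textbf{cheap-talk extension}, each stage is followed by a round in which players $1,\ldots,|N|$ speak publicly in turn. Each sends a message in $[0,1]$ that affects neither payoffs nor nature. The extension is again a continuous game with observed actions.

\begin{theorem}\label{thm:talk}
The cheap-talk extension of every continuous game with observed actions has an SCE.
\end{theorem}

A cursed player thinks that nobody responds to her messages, so she is also willing to disclose private information. This gives existence of WPCE with no assumption on the prior. We use Cohen and Li's definition for infinite action sets, with its conditional distributions determined almost surely under equilibrium play.

\begin{corollary}\label{cor:types}
Suppose that each player also has a private type in a compact metric space, with an arbitrary Borel joint prior, and that payoffs are jointly continuous in types and actions. If two further rounds of talk precede stage 1, then the cheap-talk extension has a WPCE.
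\end{corollary}

\section{Discussion}\label{sec:disc}

The strongest statement one could want is that every game with compact choice sets and continuous payoffs has an SCE. Theorem~\ref{thm:nec} and Examples~\ref{ex:stop} and~\ref{ex:two} refute it in three separate ways, for any extension of SCE that refines WPCE. The first and third failures are repaired by additions that leave payoffs untouched. Cohen and Li observe that the predictions of SCE depend on action labels. In infinite games, payoff-irrelevant details can decide whether there is a prediction at all.

Three questions remain open. Our characterization holds the other regularity conditions fixed, and we have not determined how far positivity and continuity of densities can be relaxed. We do not treat a continuum of actions that are observed with noise, as \citet{GMP} do for Bayesian players. Finally, we treat only fully cursed players. A partially cursed player also tracks how her opponents' future actions depend on their signals, and weak convergence of beliefs does not preserve that dependence.

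\appendix
\section{Omitted proofs}\label{app}

We use one observation twice. Along a history in $I$, the ratios $\Lambda(h')/\Lambda(h)$ telescope, and $\Lambda=1$ on $I$. So the posterior density is the product, over all steps from $h$ to $h'$, of $w(h,h')\Lambda(h')/\Lambda(h)$. This factor equals one at player $n$'s actions and signals, and is at most one at other players' actions. The remaining factors are those prescribed by (P2). The same calculation applies to initial segments of the history. Hence
\begin{equation}\label{eq:dom}
\text{the measure $M_g$ built from (P2) is at least the posterior measure at $g$.}
\end{equation}

\subsection{Proof of Proposition \ref{prop:plaus}}

Let $(\sigma^k)$ witness consistency. The sets $J$ and $F$ are finite. So each likelihood is a finite sum of integrals of bounded products, and so are the numerator and denominator in (P1) before normalization. By Fubini's theorem and dominated convergence, for almost every $y$ these quantities converge to their values under $\sigma$; for $\Lambda(h)$ this holds at almost every $h$. Fix such a $y$ for which $I=(J,y)$ is reached. Then (P1) holds.

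For (P2), let $E_g$ be the set of other players' signals $s$ such that $w(\text{root},h)\Lambda(h)>0$ under $\sigma$ at every initial segment $h$ of the history at $g$. The posterior is concentrated on these sets. Let $M^*_g$ be the measure on $E_g$ built from (P2) for $\sigma$. We show by induction along the tree that the restriction of $M_g^k$ to $E_g$ converges to $M_g^*$ in total variation, and that the weak limit of the remainder gives $E_g$ no mass.

This is immediate at the root. When a player moves, or $n$'s signal is drawn, the measure is unchanged and $E_g$ can only shrink. The mass that leaves $E_g$ converges in total variation, so the claim persists.

At any other step, from $g$ to $g'$, split $M^k_{g'}$ according to whether the earlier signals lie in $E_g$. At almost every point of $E_g$, nature's conjectured law converges in total variation to the law in (P2), by Scheff\'e's lemma. So the first part converges in total variation to $M^*_{g'}$. The marginal of the second part on the earlier signals is at most the remainder at $g$. Its weak limit therefore has no mass over $E_g$. This completes the induction. It also shows that the limiting conjecture obeys (P2) at $M_g^*$-almost every history, which suffices by \eqref{eq:dom}. \qed

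\subsection{Proof of Theorem \ref{thm:exist}}

Step I establishes continuity properties. Step II constructs approximate equilibria. Step III proves the rearrangement lemma, which is the only place where richness is used. Step IV takes the limit.

\subsubsection{Step I}

Fix $J$, and let $L_J$ be the greatest depth of its nodes. Under a fully mixed profile, some $g\in J$ has posterior probability at least $1/|J|$. By (P1), each factor of $\beta(g)$ is at least $1/|J|$. By \eqref{eq:dom}, so is $|M_g|$. Every induced conjecture therefore satisfies
\begin{equation}\label{eq:lower}
\sum_{g\in J}\beta(g)|M_g|\ge |J|^{-1-L_J}.
\end{equation}
This adapts a bound in Cohen and Li's existence proof.

The \textbf{summary} of a conjecture at $(J,y)$ consists of the traits in $y$, the distributions $\beta(\cdot\mid F)$, and the marginals on traits of $(M_g)_{g\in J}$. Let $C_J$ be the set of all such lists that have $|M_g|\le1$ for each $g$ and satisfy \eqref{eq:lower}. With the product and weak topologies, $C_J$ is compact and metrizable, and we fix a metric. Write $c_J(\sigma,y)\in C_J$ for the summary of the induced conjecture. It is Borel in $y$.

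\begin{lemma}\label{lem:value}
Under any conjecture, the maximum defining $Q(a)$ is attained and depends only on the summary. It is continuous on $C_J$. Hence the loss $\ell_J(\alpha,c)$ is uniformly continuous on $\Delta(A(J))\times C_J$.
\end{lemma}

\begin{proof}
Describe a plan by the products $r_{J',a'}$ of the player's own action probabilities from $J$ up to action $a'$ at $J'$. Each is a function of the signals she receives after $J$. Plans that begin with $a$ correspond to the nonnegative arrays in which $r_{J,\cdot}$ is the point mass at $a$, and $\sum_{a'}r_{J',a'}$ equals the product for her preceding move. These arrays form a compact set in the product of the weak* topologies of $L^\infty(\lambda)$.

The space of moves and traits along plays is compact. So $u_n$ is a uniform limit of continuous functions $u^L$ of the first $L$ steps. For $L>L_J$, the expectation of $u^L$, multiplied by the left side of \eqref{eq:reach}, is a finite sum of terms
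\[
\beta(g')\int M_g(ds)\int p(s,s')\,u^L(g',s,s')\,r(s')\,\lambda(ds').
\]
Here $g\in J$, and $g'$ follows $g$ and is either at depth $L$ or terminal at an earlier depth. The signals drawn between $g$ and $g'$ are $s'$, nature's true factors between them multiply to $p$, and $r$ is the relevant entry of the array. We have suppressed the dependence on $y$.

Each term is weak* continuous in $r$. The inner integral depends on $(y,s)$ only through traits, and is equicontinuous in those traits as $r$ varies. So the expectation of $u^L$ is jointly continuous in the plan and the summary. The same holds for its uniform limit. The lemma follows by maximizing over a compact set.
\end{proof}

An \textbf{$\epsilon$-rearrangement} is a family of Borel maps $\phi_J$, each sending the mover's signal list $y$ at $J$ to a point of $\Theta_J$, with two properties. First, $\phi_J(y)$ is within $\epsilon$ of the last trait in $y$. Second, for any fixed earlier signals, $\phi_J$ has law $\nu_J$ when the last signal has law $\lambda_J$. Applying these maps coordinate by coordinate turns a list of signals $y$, or a history $h$, into a list of traits $\phi(y)$ or a history $\phi(h)$. For a profile $\sigma$ that ignores noise, define $(\sigma\circ\phi)(J,y)=\sigma(J,\phi(y))$.

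\begin{lemma}\label{lem:compare}
For each $J$ there is a function $\omega_J$, with $\omega_J(\epsilon)\to0$ as $\epsilon\to0$, such that the following hold for every fully mixed $\sigma$.
\begin{enumerate}
\item[(a)] If corresponding traits of $y$ and $y'$ are within $\epsilon$, then the induced measures $M_g$ at $(J,y)$ and $(J,y')$ are within $\omega_J(\epsilon)$ in total variation.
\item[(b)] If, in addition, the mover behaves in the same way from $J$ onward after $y$ and after $y'$, then $c_J(\sigma,y)$ and $c_J(\sigma,y')$ are within $\omega_J(\epsilon)$.
\item[(c)] If $\sigma$ ignores noise and $\phi$ is an $\epsilon$-rearrangement, then $c_J(\sigma\circ\phi,y)$ and $c_J(\sigma,\phi(y))$ are within $\omega_J(\epsilon)$ for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to a factor that tends to one as $\epsilon\to0$, uniformly in the profile, the signals and the rearrangement. Fix $F$. The likelihoods, and the unnormalized numerator and denominator in (P1), are finite sums of integrals of nonnegative products. They involve finitely many of nature's factors, each of which has a uniformly continuous logarithm. Moving the traits by at most $\epsilon$, with action probabilities held fixed, therefore preserves all these quantities up to $\approx$. It also preserves $\beta(a\mid F)$ and the density $m_g$ of $M_g$, which are finite products of their ratios and of nature's factors.

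The likelihoods do not involve the mover's strategy, so (a) follows from $|M_g|\le1$. Under the hypothesis of (b), the action probabilities in (P1) are also unchanged.

For (c), let tildes mark quantities for $\sigma\circ\phi$ at $y$, and let unmarked quantities refer to $\sigma$ at $\phi(y)$. The action probabilities of $\sigma\circ\phi$ at $h$ are those of $\sigma$ at $\phi(h)$. Nature's factors at $h$ and $\phi(h)$ agree up to $\approx$. Integrating the signals from last to first, $\phi$ carries each $\lambda_{J'}$ to $\nu_{J'}$. Hence
\[
\tilde\Lambda(h)\approx\Lambda(\phi(h)),\qquad \tilde\beta(a\mid F)\approx\beta(a\mid F),\qquad \tilde m_g(s)\approx m_g(\phi(s)).
\]
For a continuous function $f$ of traits, $\int f\tilde m_g\,d\lambda$ is therefore uniformly close to
\[
\int f(\phi(s))\,m_g(\phi(s))\,\lambda(ds)=\int fm_g\,d\nu .
\]

Thus, in both (b) and (c), each coordinate that defines the topology of $C_J$ changes by a uniformly small amount. Since $C_J$ is compact, the distance is uniformly small too.
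\end{proof}

\subsubsection{Step II}

We construct fully mixed profiles $\sigma^k$ that ignore noise and satisfy
\begin{equation}\label{eq:approx}
\lim_{k\to\infty}\ \sup_y\ \ell_J\big(\sigma^k(J,y),c_J(\sigma^k,y)\big)=0\qquad\text{for every }J.
\end{equation}
Fix $k$, and partition each $\Theta_J$ into finitely many Borel cells of diameter at most $1/k$. A \emph{block} at $J$ is a product of cells, one for each of the mover's signals. Choose a representative point in each block. Let $\Sigma^k$ be the set of profiles that are constant on blocks and play each action at $J$ with probability at least $1/(k|A(J)|)$. This is a countable product of simplices, so it is compact and convex.

For fixed $y$, the map $\sigma\mapsto c_J(\sigma,y)$ is continuous on $\Sigma^k$. Indeed, each formula in (P1) and (P2) involves finitely many coordinates of $\sigma$, and its denominator is bounded away from zero.

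Given $\sigma\in\Sigma^k$, consider the profiles that play $(1-\frac1k)\alpha+\frac1k(\text{uniform})$ on each block, where $\alpha$ has zero loss under the conjecture that $\sigma$ induces at the block's representative. By Lemma~\ref{lem:value}, this correspondence has nonempty convex values and a closed graph. The Kakutani--Fan--Glicksberg theorem gives a fixed point $\sigma^k$. Its loss at each representative of player $n$ is at most $2\|u_n\|_\infty/k$. Lemma~\ref{lem:compare}(b) and the uniform continuity of $\ell_J$ now give \eqref{eq:approx}.

\subsubsection{Step III}

Call $J'$ a \emph{child} of $J$ if $J$ is the same player's last information set before $J'$. By perfect recall, this makes $\mathcal J$ a countable forest. Let $T_J$ be the product of the trait spaces at $J$ and its ancestors. Fix compact metric spaces $K_J$. A \emph{system} is a family $D$ of Borel maps $D_J:T_J\to K_J$.

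\begin{lemma}\label{lem:rearr}
Suppose that all signal spaces are rich. Every sequence of systems has a subsequence $(D^k)$ for which there are $2^{1-k}$-rearrangements $\phi^k$ such that $D^k_J(\phi^k(y))$ converges for every $J$ and almost every $y$.
\end{lemma}

\begin{proof}
An \emph{$\epsilon$-matching} specifies, for each $J$ and each pair of trait lists at the parent of $J$, a coupling of $\nu_J$ with itself. The coupling is Borel in the two lists. The two coupled traits are within $\epsilon$, and they are equal if $\nu_J$ is purely atomic. Applying the couplings in order gives a random pair $(t,t')\in T_J\times T_J$.

\medskip
\emph{Claim.} Let $\mathcal J_0\subseteq\mathcal J$ be finite, nonempty and closed under ancestors, and let $\epsilon>0$. The systems can be divided into finitely many classes, so that any $D$ and $D'$ in the same class admit an $\epsilon$-matching with
\begin{equation}\label{eq:match}
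\Pr\big(\operatorname{dist}(D_J(t),D'_J(t'))>\epsilon\big)\le\epsilon\qquad\text{for all }J\in\mathcal J_0 .
\end{equation}

To prove the claim, put $\gamma=\epsilon/(2|\mathcal J_0|)$. For $J\in\mathcal J_0$, partition $K_J$ and $\Theta_J$ into finitely many Borel cells of diameter at most $\epsilon$. If $\nu_J$ is purely atomic, arrange that the singleton cells have total mass at least $1-\gamma$. To \emph{round} a distribution on a finite set is to record its cell in a fixed finite Borel partition of the simplex, whose cells have total-variation diameter at most $\gamma$.

Given a system, assign a \emph{color} to each $t\in T_J$ by backward induction on $\mathcal J_0$. The color records the cell of $D_J(t)$. For each child $J'\in\mathcal J_0$, it also records the rounded joint law of the cell of $\theta$ and the color of $(t,\theta)$, when $\theta$ has law $\nu_{J'}$. Colors are Borel in $t$, and lie in finite sets that do not depend on the system. The \emph{class} of the system records the corresponding rounded laws at the roots of $\mathcal J_0$.

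Let $D$ and $D'$ be in the same class. Suppose that $J\in\mathcal J_0$ is a root, or that the two lists at its parent have the same color. Then the two joint laws of cell and color at $J$ are within $\gamma$.

If $\nu_J$ is not purely atomic, draw one common cell. Next draw two colors from the maximal coupling of their conditional laws given that cell. Finally draw each trait from $\nu_J$ conditional on the cell and on its own color. The colors differ with probability at most $\gamma$.

If $\nu_J$ is purely atomic, take the two traits equal. The singleton cells on which the colors differ have total mass at most $\gamma$. So the colors differ with probability at most $2\gamma$.

In all other situations, take the traits equal. The colors then agree at $J$ and all its ancestors with probability at least $1-2\gamma|\mathcal J_0|=1-\epsilon$. This proves the claim.

\medskip
Take finite sets $\mathcal J_k$, closed under ancestors, that increase to $\mathcal J$. By a diagonal argument, pass to a subsequence in which $D^k$ and $D^{k+1}$ are in the same class for $(\mathcal J_k,2^{-k})$. Fix a matching between them as in the claim.

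We now glue these matchings. Proceeding down the forest, draw at each $J$ a sequence $(\theta^k_J)_{k\ge1}$ as follows. Conditional on the sequences at the ancestors of $J$, it is a Markov chain in $k$, in which $(\theta_J^k,\theta_J^{k+1})$ has the coupling that the $k$th matching prescribes for the $k$th and $(k+1)$th earlier lists. Such a chain exists because every coupling has both marginals equal to $\nu_J$.

Consecutive terms are within $2^{-k}$. So $\theta^k_J$ converges to some $\theta^\infty_J$, and is within $2^{1-k}$ of it. Conditional on the sequences at the ancestors, each $\theta_J^k$ has law $\nu_J$, and hence so does $\theta_J^\infty$. Let $t^k\in T_J$ list the $k$th terms at $J$ and its ancestors. The pair $(t^k,t^{k+1})$ has the law given by the $k$th matching. By \eqref{eq:match} and the Borel--Cantelli lemma, $D^k_J(t^k)$ converges almost surely.

It remains to generate these sequences from the actual signals. We use the transfer theorem \citep[Theorem 6.10]{Kal}. It states that, for random elements $X,X'$ of Polish spaces, there is a Borel map $f$ such that $(X,f(X,U))$ has the law of $(X,X')$ whenever $U$ is uniform and independent of $X$.

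Suppose that the sequences at the ancestors of $J$ are already Borel functions of the earlier signals, with the correct joint law. Under $\lambda$, the actual trait at $J$ is independent of them and has law $\nu_J$. We may therefore take it to be $\theta^\infty_J$. If $\nu_J$ is purely atomic, every $\theta^k_J$ equals it. Otherwise the noise at $J$ is atomless, by richness, and yields an independent uniform variable. The transfer theorem then gives $(\theta_J^k)_k$ as a Borel function of the earlier sequences and the new signal, with the correct joint law.

Put $\phi^k_J(y)=\theta^k_J$. Both properties of a rearrangement hold outside null sets. Reset $\phi^k_J(y)$ to the actual trait for the exceptional earlier signals, and wherever else the distance bound fails. Both properties then hold everywhere, and almost-everywhere convergence is unaffected.
\end{proof}

\subsubsection{Step IV}

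Apply Lemma~\ref{lem:rearr} with $K_J=\Delta(A(J))\times C_J$ and
\[
D^k_J(t)=\big(\sigma^k(J,t),\,c_J(\sigma^k,t)\big).
\]
Along the resulting subsequence, put $\tilde\sigma^k=\sigma^k\circ\phi^k$. These profiles are fully mixed. By Lemma~\ref{lem:compare}(c), the distance between
\begin{equation}\label{eq:pair}
\big(\tilde\sigma^k(J,y),\,c_J(\tilde\sigma^k,y)\big)
\end{equation}
and $D^k_J(\phi^k(y))$ tends to zero uniformly in $y$. Hence $(\tilde\sigma^k)$ satisfies \eqref{eq:approx}, and \eqref{eq:pair} converges for almost every $y$. Let $\sigma(J,y)$ and $\beta$ be the limiting action distribution and conjecture about the other players.

We also need the full measures $M^k_g$ to converge. For each $J$, choose a countable dense subset of $T_J$. Pass to a further subsequence along which $M_g^k$ converges weakly at all these points, for every $J$ and every $g$ weakly preceding it. By Lemma~\ref{lem:compare}(a), $M_g^k$ then has a weak limit $M_g$ at every $(J,y)$.

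Three identities pass to the limit. At nature's moves in the skeleton, the measures at the successors that lead to $J$ sum to $M_g$. At a draw of another player's signal, the next measure has marginal $M_g$. At every other step toward $J$, the measure is unchanged. By disintegration, the $M_g$ are therefore generated by a strategy for nature. The bound \eqref{eq:lower} also passes to the limit. So this strategy and $\beta$ form a conjecture, whose summary is $\lim_kc_J(\tilde\sigma^k,y)$.

Complete the assessment arbitrarily on the Borel null sets where \eqref{eq:pair} does not converge, keeping $\sigma$ Borel. The assessment is cursed-consistent by construction. It is locally rational by \eqref{eq:approx} and the continuity of $\ell_J$. The second sentence of the theorem is \eqref{eq:approx} for $(\tilde\sigma^k)$. \qed

\subsection{Proof of Proposition \ref{prop:approx}}

Choose $L$ so that each payoff varies by at most $\epsilon$ among plays that share their first $L$ steps. If all nodes of $J$ are deeper than $L$, every action at $J$ has loss at most $\epsilon$. Only finitely many $J$ remain. Step II does not use richness, so \eqref{eq:approx} covers these for large $k$. \qed

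\subsection{Proof of Theorem \ref{thm:nec}}

We enlarge the game in the introduction. Player 1 can mix only over adjacent actions. Two other players measure how far her behavior at each trait is from a widely spread target. Any positive discrepancy changes her incentives so that the discrepancy is smaller. Without enough noise, it cannot be zero.

\subsubsection{Preliminaries}

Since $S$ is not rich, $\kappa$ has an atom of mass $p>0$, and the non-atoms of $\nu$ have positive measure. There is a Borel map from the non-atoms to $[0,1]$ whose conditional law is uniform. By the theorems of Lusin and Tietze, there are a compact set $X\subseteq\Theta$ with $\nu(X)>0$, and a continuous $\vartheta:\Theta\to[0,1]$, such that the image of $\nu|_X$ under $\vartheta$ is absolutely continuous.

For an integer $d\ge3$, let $\zeta(r)=\frac{d+1}2+\frac{d-1}2\sin r$. For $i=1,\ldots,d$, let $\pi_i$ be the fraction of a period on which $i$ is the integer nearest to $\zeta$. The law of the sine of a uniform angle is atomless, so we can fix $d$ such that every $\pi_i<p/2$. For $R>0$, let $i_R(\theta)$ be the integer nearest to $\zeta(R\vartheta(\theta))$. It is unique for almost every $\theta\in X$.

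Let $(f_j,i_j)_{j\ge1}$ enumerate the pairs consisting of a function from a countable dense subset of $C(\Theta,[0,1])$ and an element of $\{1,\ldots,d\}$. Define
\[
\psi_j(\theta,i)=\pi_{i_j}\int_Xf_j\,d\nu-f_j(\theta)\,1\{i=i_j\},\qquad
\Psi(R)=\sum_j2^{-j}\Big|\int_Xf_j\cdot\big(\pi_{i_j}-1\{i_R=i_j\}\big)\,d\nu\Big| .
\]
Note that $|\psi_j|\le1$. Fej\'er's lemma states that if $f$ is integrable and $\chi$ is bounded, measurable and periodic, then $\int f(r)\chi(Rr)\,dr$ converges to $\int f$ times the mean of $\chi$ as $R\to\infty$. Applied to the density of the image of $f_j\nu|_X$ under $\vartheta$, it gives $\Psi(R)\to0$. So there is a continuously differentiable $R:(0,1]\to(0,\infty)$ with
\begin{equation}\label{eq:fast}
\Psi(R(z))<z\qquad\text{for all }z\in(0,1].
\end{equation}
Put
\[
\eta(z)=\int_0^z\frac{r\,dr}{1+\max_{[r,1]}|R'|},\qquad
b_i(\theta,z)=-\eta(z)\big(i-\zeta(R(z)\vartheta(\theta))\big)^2,\qquad b_i(\theta,0)=0 .
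\]
Then $\eta(z)>0$ for $z>0$, while $\eta'(z)\le z$ and $\eta(z)|R'(z)|\le z^2$. Hence $\partial_zb_i$ extends continuously to $\Theta\times[0,1]$, and $b_i(\theta,\delta)=\int_0^\delta\partial_zb_i(\theta,z)\,dz$.

Finally, let $v(l)=-|l|(|l|-1)/2$ for integers $l$. This function vanishes at $-1$, $0$ and $1$. Its second difference is $0$ at $l=0$ and $-1$ elsewhere.

\subsubsection{The game}

Players 1, 2 and 3 receive independent signals, and each moves without seeing the others' actions.
\begin{itemize}
\item Player 1 has signal space $S$, with trait $\theta$, and chooses $a_1\in\{1,\ldots,d\}$.
\item Player 2 has trait $(j,r)$ in the compact space $\{1,2,\ldots,\infty\}\times[0,1]$, where $j$ has probability $2^{-j}$ and $r$ is independent and uniform. He chooses $a_2\in\{0,1\}$.
\item Player 3 has a uniform trait $z\in[0,1]$ and chooses $a_3\in\{0,1\}$.
\end{itemize}
Players 2 and 3 have uniform noise. Nature then draws a vector $(c_1,\ldots,c_d,c',c'')\in\{-B,B\}^{d+2}$. Its coordinates are conditionally independent, with conditional means
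\[
v(i-a_1)+a_3\,\partial_zb_i(\theta,z)\ \text{ for }c_i,\qquad 2^{-j}\big(\psi_j(\theta,a_1)-r\big)\ \text{ for }c',\qquad a_2-z\ \text{ for }c''.
\]
The mean of $c'$ is zero when $j=\infty$. We take $B$ larger than the supremum of the absolute values of these means, so nature's probabilities are positive and continuous.

Player 4 sees only this vector and announces a vector $\hat c$ from the same set. He gets one if they agree and zero otherwise. The other payoffs are
\[
u_1=\hat c_{a_1},\qquad u_2=a_2\,\hat c',\qquad u_3=a_3\,\hat c'' .
\]
This game is regular.

\subsubsection{Nonexistence}

Suppose that a WPCE exists. Player 4 reports truthfully. His nodes form one coarse set, which is reached for sure. By (P1), almost every type of each other player conjectures that the report has its true law given her signal, whichever action she considers. Her payoff depends only on her action and the report, so the rest of her conjecture is irrelevant.

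Thus player 2 chooses $a_2=1$ when $r<\E\psi_j(\theta,a_1)$, and $a_2=0$ when the opposite strict inequality holds. Hence
\begin{equation}\label{eq:delta}
\delta\equiv\Pr(a_2=1)=\sum_j2^{-j}\max\{0,\E\psi_j(\theta,a_1)\}.
\end{equation}
Player 3 chooses $a_3=1$ when $z<\delta$, and $a_3=0$ when $z>\delta$. A type of player 1 who has trait $\theta$ and plays the mixture $x$ therefore values action $i$ at
\[
U(i)=\sum_lx_l\,v(i-l)+b_i(\theta,\delta).
\]
The second difference of $U$ at an interior $i$ is $-(1-x_i)-2\eta(\delta)\le0$. Suppose that the support of $x$ contained $i$ and $i'\ge i+2$. Both maximize the concave function $U$, so $U$ is constant between them. This forces $x_{i+1}=1$, a contradiction. So almost every type uses one action or two adjacent actions.

\emph{Case $\delta=0$.} By \eqref{eq:delta} and density, $\E[f(\theta)1\{a_1=i\}]\ge\pi_i\int_Xf\,d\nu$ for all $i$ and all continuous $f\ge0$. So $\Pr(a_1=i\mid\theta)\ge\pi_i$ almost everywhere on $X$. Both sides sum to one over $i$, so equality holds. But the type whose noise is at the atom plays some action with probability at least $\frac12$. That action has probability at least $p/2$ given $\theta$, which exceeds every $\pi_i$.

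\emph{Case $\delta>0$.} Now $b_i(\theta,\delta)$ is strictly concave in $i$. If a type plays $i$ for sure, the first term of $U$ vanishes at $i$ and its neighbors. So $i$ is a local, and hence global, maximizer of $b_i(\theta,\delta)$. If a type mixes over $i$ and $i+1$, the first term vanishes at both, so $\zeta(R(\delta)\vartheta(\theta))=i+\frac12$. This occurs only on a null subset of $X$. Hence $a_1=i_{R(\delta)}(\theta)$ almost surely when $\theta\in X$. Since $f_j\ge0$,
\[
\E\psi_j(\theta,a_1)\le\int_Xf_j\cdot\big(\pi_{i_j}-1\{i_{R(\delta)}=i_j\}\big)\,d\nu .
\]
By \eqref{eq:delta} and \eqref{eq:fast}, $\delta\le\Psi(R(\delta))<\delta$.

Both cases are impossible, so there is no WPCE. By Proposition~\ref{prop:plaus}, there is no SCE. \qed

\subsection{Proof of Theorem \ref{thm:talk}}

In this proof, $h$ denotes a history of the game without talk. The messages will announce a description of future play.

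\subsubsection{Step I}

There are compact metric spaces $\mathcal T_t$ with homeomorphisms $\mathcal T_t\cong\Delta(A_t\times\mathcal T_{t+1})$. These are the temporal lotteries of \citet{EZ}. To construct them, start the recursion from a single point at date $L+1$ and take the inverse limit over $L$. The operation $\Delta$ commutes with inverse limits of compact metric spaces. We call $\tau\in\mathcal T_t$ a \emph{forecast}. It is a joint law for today's outcome $a$ and tomorrow's forecast $\tau'$.

Consider the following decision problem for player $n$. The state at stage $t$ consists of $h$ and one forecast $\tau^m\in\mathcal T_t$ for each opponent $m$. She chooses $a_n$. Independently for each $m$, his action and his next forecast are drawn from the marginal of $\tau^m$ on $A_{m,t}\times\mathcal T_{t+1}$. Nature then moves according to $q_t$, and she sees the new state. Her payoff is $u_n$. Let $Q_{n,t}(h,a_n,(\tau^m)_m)$ be the value of choosing $a_n$.

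States and actions lie in compact spaces, and transitions are weakly continuous. If $u_n$ depends on finitely many stages, backward induction shows that $Q_{n,t}$ is continuous and satisfies the Bellman equation. Both properties extend to all continuous $u_n$ by uniform approximation. Along every play, the value at stage $t$ converges uniformly to the payoff. So a Borel policy that always maximizes $Q_{n,t}$ is optimal. Here and below, we use the fact that a correspondence between compact metric spaces with nonempty values and a closed graph has a Borel selection.

\subsubsection{Step II}

We construct nonempty sets $E_t(h)\subseteq\mathcal T_t$, with closed graph, such that every $\tau\in E_t(h)$ satisfies:
\begin{enumerate}
\item[(i)] Under $\tau$, the players' actions are independent, and nature's move has conditional law $q_t(\cdot\mid h,a_N)$.
\item[(ii)] For each $n$, almost surely $a_n$ maximizes $Q_{n,t}(h,\cdot,(\tau,\ldots,\tau))$.
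\item[(iii)] Almost surely $\tau'\in E_{t+1}(h,a)$.
\end{enumerate}

Fix $L$, and put $E^L_t(h)=\mathcal T_t$ for $t>L$. For $t\le L$, let $E_t^L(h)$ be the set of $\tau$ that satisfy (i)--(iii), with $E^L_{t+1}$ in place of $E_{t+1}$. We show by backward induction that $E_t^L$ has a closed graph and nonempty values.

Condition (i) is closed in $(h,\tau)$ because $q_t$ is weakly continuous. Condition (ii) is closed because it says that a jointly continuous nonnegative function has integral zero. Condition (iii) says that $(h,a,\tau')$ lies almost surely in a closed set, and this is preserved by weak limits.

For nonemptiness, take a Borel selection $e$ from $E^L_{t+1}$ and a finite $1/k$-net in each $A_{n,t}$. For a profile $\alpha$ of mixtures on these nets, let $\tau(\alpha)$ be the law of $(a,e(h,a))$ under $\alpha$ and $q_t$. This is continuous in $\alpha$. By Kakutani's theorem, there is an $\alpha^k$ at which each player uses only actions that maximize $Q_{n,t}(h,\cdot,(\tau(\alpha^k),\ldots,\tau(\alpha^k)))$ over her net. Any limit point of $\tau(\alpha^k)$ satisfies (i) and (iii) by closedness, and (ii) by uniform continuity of $Q_{n,t}$.

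The compact sets $E^L_t(h)$ decrease in $L$. Their intersection $E_t(h)$ has the required properties. Fix Borel selections $e_t$ from $E_t$.

\subsubsection{Step III}

Encode forecasts as messages by Borel injections of the spaces $\mathcal T_t$ into $[0,1]$. At the start of each stage there is a \emph{current forecast} $\tau\in E_t(h)$, initially $e_1$. Each player draws her action from her marginal under $\tau$.

After outcome $a$, player 1 announces a draw from the conditional law of $\tau'$ given $a$ under $\tau$. We take a version of this law that is jointly Borel in $(\tau,a)$. Whenever it is not concentrated on $E_{t+1}(h,a)$, we replace it with the point mass at $e_{t+1}(h,a)$. By (iii), the result is still a version of the conditional law.

If player 1's message encodes an element of $E_{t+1}(h,a)$, that element becomes the current forecast. Otherwise $e_{t+1}(h,a)$ does. Each other player then announces the new current forecast. Their messages have no effect on later play.

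Start at any stage, with current forecast $\tau$. By (i), at that stage and every later one, the outcome and the next forecast have the current forecast as their joint law, conditional on the entire past. Each opponent's own messages record the successive forecasts. So the marginal law of his actions and messages is the process of Step I, started at $\tau$. Player $n$'s conjecture is therefore the decision problem of Step I at state $(h,(\tau,\ldots,\tau))$. By (ii), her prescribed mixture is the first step of an optimal plan.

Now suppose that she is about to speak. Each opponent who has already spoken is conjectured to continue from the new current forecast. Each other opponent is conjectured to continue from the forecast that he announces. She thus expects to enter the decision problem at a state whose law does not depend on her message. Every message is the first step of an optimal plan. The profile is an SCE. \qed

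\subsection{Proof of Corollary \ref{cor:types}}

Carry out Steps I and II of the preceding proof with the type profile as an initial coordinate of $h$. In the first round of talk, everyone reports her type truthfully. In the second, everyone announces $e_1(\hat\theta)$, where $\hat\theta$ is the reported profile. A player who reported truthfully is then certain of $\hat\theta$, and uses the strategy and conjectures of Step III.

During the first round, a player conjectures that the types, and each opponent's future moves, have their respective conditional laws given her information. She treats these as independent. She therefore expects to enter the decision problem of Step I, with $u_n$ averaged over her posterior, at a state whose law does not depend on her messages. So reporting truthfully is the first step of an optimal plan. The same argument covers the second round.

The information sets that follow a player's own false report are off the path, so we may choose her conjectures there. Let her believe the others' reports, and expect a fixed sequence of future moves from each opponent. She follows a Borel optimal policy, which exists by Step I. The resulting assessment is locally rational everywhere and cursed-plausible on the path. \qed

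\end{document}
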